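# Rows and columns: a short disproof of the Akemann–Anderson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Anderson conjectured that every projection matrix $p$ admits a diagonal sign matrix $s$ with $\|psp\|\le 2\max_i p_{ii}$. Weaver disproved this. We show that the projection onto the rectangular arrays $(a_i+b_j)$ is a counterexample. The proof consists of averaging the columns of an array, and it gives Weaver's theorem with a stronger bound. We also determine exactly how strong a counterexample with a single test vector can be.

## 1. Introduction

All projections are orthogonal. For a projection $p\in M_N(\mathbb C)$, put $\delta_p=\max_i p_{ii}$. A *symmetry* means a diagonal matrix with diagonal entries $\pm1$. Akemann and Anderson [1, Conjecture 7.1.1] proposed the following as a route to the Kadison–Singer problem.

**Conjecture A.** For every projection $p$ there is a symmetry $s$ with $\|psp\|\le2\delta_p$.

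The main result of Weaver [7] is that this fails, even if $2$ is replaced by any other constant. In full, it says the following.

**Weaver's theorem.** *For every integer $m\ge6$ there are a projection $p$ and a unit vector $v$ in its range such that*

$$
\delta_p=\frac2{(m+1)^2}
\qquad\text{and}\qquad
\|pspv\|\ge\delta_p\sqrt{m+\tfrac12}\quad\text{for every symmetry }s. \tag{1}
$$

The factor $\sqrt{m+1/2}$ is the one printed at the end of [7, §2]. The estimates preceding it give the smaller factor $\sqrt{2m+1}/4$. We prove the larger, printed bound.

Note that the same test vector $v$ works for every $s$. Weaver also proved a limitation on such examples [7, Theorem 1]: for every projection $p$ and unit vector $v$, some symmetry satisfies

$$
\|pspv\|\le\sqrt{2\delta_p+3\delta_p^2}. \tag{2}
$$

### Later results

The lower bound (1) has order $\delta_p^{3/4}$. Weaver announced the order $\delta_p^{1/2}$ in [7], and obtained the bound $\sqrt{\delta_p/2}$ in [8, Example 7], still with one test vector. Casazza, Edidin, Kalra and Paulsen [3] found further counterexamples using equiangular tight frames. A short folklore argument with the complete graph, recalled in Section 4, also gives about $\sqrt{\delta_p/2}$.

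The exponent $1/2$ is optimal, because the theorem of Marcus, Spielman and Srivastava [4] always provides a symmetry with $\|psp\|\le2\sqrt{2\delta_p}+2\delta_p$. When the test vector may depend on $s$, the best lower bound I know is $(2-o(1))\sqrt{\delta_p}$, due to Akbas and Sra [2, Appendix C.2].

### What is new

- **A simpler proof of Weaver's theorem** (Section 2). This is the main contribution. The proof has no cases and never needs to know which signs $s$ has. Section 4 compares it with the earlier proofs.
- **The exact single-vector bound** (Section 3). The right side of (2) can be replaced by $\sqrt{\delta_p}$, and our construction shows that this is optimal for every value of $\delta_p$.

An appendix, independent of the rest, recovers the known constant $2$ by an elementary explicit construction. None of our proofs uses any of the results quoted above.

## 2. The counterexample

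Regard $\mathbb C^{kn}$ as the space of arrays with $k$ rows and $n$ columns, with norm $\|x\|^2=\sum_{i,j}|x_{ij}|^2$. A symmetry changes the signs of an arbitrary set of entries.

**Theorem 1.** *Let $p$ be the projection onto the arrays of the form $x_{ij}=a_i+b_j$. Let $v$ be the unit vector with entries $1/\sqrt n$ in the first row and $0$ elsewhere. Then $pv=v$,*

$$
\delta_p=\frac1k+\frac1n-\frac1{kn},
\qquad\text{and}\qquad
\|pspv\|\ge\frac1{\sqrt k}\quad\text{for every symmetry }s.
$$

*Proof.* Let $r$ replace each entry by the mean of its row, and let $c$ replace each entry by the mean of its column. These are the projections onto the arrays $(a_i)$ and $(b_j)$. They commute, since either product replaces each entry by the overall mean. Hence $p=r+c-rc$, and every diagonal entry of $p$ is $\frac1n+\frac1k-\frac1{kn}$.

The array $v$ is constant along rows, so $pv=v$. Each column of $sv$ has the form $(z,0,\dots,0)$. Averaging turns it into $(z/k,\dots,z/k)$, which divides its norm by $\sqrt k$. Since the range of $p$ contains that of $c$,

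$$
\|pspv\|=\|psv\|\ge\|csv\|=\frac{\|sv\|}{\sqrt k}=\frac1{\sqrt k}.\qquad\blacksquare
$$

For example, $16\times16$ arrays refute Conjecture A: here $\delta_p<1/8$, while $\|psp\|\ge1/4$ for every $s$.

**Deduction of Weaver's theorem.** Take $n=(m+1)^2$ and $k=n-1$. Then $\delta_p=2/n=2/(m+1)^2$, and for every symmetry $s$,

$$
\|pspv\|>\frac1{m+1}=\frac{m+1}2\,\delta_p\ge\delta_p\sqrt{m+\tfrac12}.
$$

The last inequality holds for all $m\ge3$. This proves (1). Since $1/(m+1)=\sqrt{\delta_p/2}$, it also proves the later bound of [8]. $\blacksquare$

These projections are rational and have constant diagonal. The proof applies unchanged to every diagonal unitary $s$, so allowing complex phases does not rescue the conjecture.

## 3. The example is optimal for a single test vector

Letting $n\to\infty$ in Theorem 1 gives $\delta_p\to1/k$, so the lower bound is asymptotic to $\sqrt{\delta_p}$. No example with a single test vector does better.

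**Theorem 2.**

(a) *For every projection $p$ and unit vector $v$, there is a symmetry $s$ with $\|pspv\|\le\sqrt{\delta_p}$.*

(b) *Whenever $0<t<\delta\le1$, there are a real projection $p$ with $\delta_p=\delta$ and a unit vector $v$ in its range such that $\|pspv\|\ge\sqrt t$ for every symmetry $s$.*

Part (a) strengthens (2). In place of the rearrangement lemmas of [7], it uses the standard device of averaging over signs.

*Proof.* (a) Write $pv=\sum_i u_ie_i$ in the standard basis, and choose the diagonal entries $s_i=\pm1$ independently and uniformly. The cross terms have mean zero, so

$$
\mathbb E\,\|pspv\|^2
=\mathbb E\,\Big\|\sum_i s_iu_i\,pe_i\Big\|^2
=\sum_i|u_i|^2p_{ii}\le\delta_p .
$$

Some $s$ is at most the average.

(b) We repeat the proof of Theorem 1 with weights. For any $\tau\in(0,1]$, there is a real unit vector whose first coordinate is $\sqrt\tau$ and is largest in modulus. Indeed, follow $\sqrt\tau$ by $M\ge1/\tau$ copies of $\sqrt{(1-\tau)/M}$.

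Let $a$ be such a vector for $\tau=t$, and let $b$ be one for $\tau=(\delta-t)/(1-t)$. Put

$$
c=aa^*\otimes I,\qquad r=I\otimes bb^*,\qquad p=r+c-rc,\qquad v=e_1\otimes b .
$$

Again $r$ and $c$ are commuting projections, and $p$ projects onto the sum of their ranges. The diagonal entries of $p$ are $1-(1-a_i^2)(1-b_j^2)$. The largest occurs at $i=j=1$ and equals $\delta$.

We have $rv=v$, hence $pv=v$. For any symmetry $s$, we have $sv=e_1\otimes b'$ for some unit vector $b'$. Therefore

$$
\|pspv\|\ge\|c(e_1\otimes b')\|=a_1=\sqrt t.\qquad\blacksquare
$$

Thus, taking the supremum over all dimensions,

$$
\sup_{\delta_p=\delta,\ \|v\|=1}\ \min_s\|pspv\|=\sqrt\delta
\qquad(0<\delta\le1).
$$

In particular, Conjecture A has a single-vector counterexample with $\delta_p=\delta$ if and only if $\sqrt\delta>2\delta$, that is, $0<\delta<1/4$.

## 4. Comparison with earlier proofs

**Weaver's first proof [7].** This builds an orthonormal basis for the range of $p$ from four families of coordinates. It computes four kinds of diagonal entries, expands $pspv$, and splits into cases according to the number of positive signs.

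**Weaver's second proof [8].** This specifies $n$ vectors $w_i$ and verifies $\sum_i w_iw_i^*\le I$ by expanding a quadratic form. It computes the norm of a signed sum in terms of the number of positive signs, and then minimizes. To obtain a projection, one must also complete the $w_i$ to a Parseval frame of short vectors.

That example is closely related to ours. Its Gram matrix has diagonal entries $2/n-1/n^2$ and off-diagonal entries $1/n-1/n^2$. This is the block of our $p$ indexed by the first row when $k=n$. Working with the whole array removes the verification, the signed computation, the minimization and the completion.

**Equiangular frames [3].** This proof uses a canonical form for a pair of projections and a trace estimate. It also needs the existence of suitable equiangular tight frames, obtained for example from Singer difference sets.

**The complete graph.** This is the shortest earlier argument I know, and I regard it as folklore. See [5, §6] for the connection between graph signings and the square-root scale. Let $B$ be the oriented edge–vertex incidence matrix of $K_N$, and let $J$ be the all-ones matrix. The steps are as follows.

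1. Check $B^*B=NI-J$ and $BJ=0$, so that $p=BB^*/N$ is a projection with diagonal $2/N$.
2. Transfer the problem to the vertex space by showing $\|psp\|=\|B^*sB\|/N$.
3. Compute that the signed Laplacian $B^*sB$ has off-diagonal entries $\pm1$.
4. Bound its norm below by the norm of a column, obtaining $\|psp\|\ge\sqrt{N-1}/N$.

Our subspace is the cut space of the complete bipartite graph, so the two examples are relatives. Theorem 1, however, needs no incidence matrix, no transfer to a second space, and no entries of a signed matrix. Its lower bound rests on one observation: column averaging shrinks *every* array supported on one row by the same factor. It also reaches the optimal single-vector constant $1$, where the argument above gives $1/\sqrt2$.

## Appendix. An explicit example with constant 2

By Theorem 2(a), a lower bound larger than $\sqrt{\delta_p}$ requires test vectors that depend on $s$. Here is an elementary construction with the constant of [2]. Building test vectors level by level on a tree is an idea from the Alon–Boppana bound [6].

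**Theorem 3.** *Let $L\ge2$ be an integer and put $\varepsilon=1/L$. There is an explicit real projection $p$ such that, for every symmetry $s$,*

$$
\sqrt{\delta_p}\le\varepsilon\,\frac{1+\varepsilon}{1-\varepsilon}
\qquad\text{and}\qquad
\|psp\|\ge\frac{2\varepsilon}{(1+\varepsilon)(1+\varepsilon^2)}.
$$

*Hence, as $L\to\infty$, we have $\delta_p\to0$ and $\min_s\|psp\|\ge(2-o(1))\sqrt{\delta_p}$.*

*Proof.* Take the rooted tree with levels $0,\dots,L+1$ in which every vertex at levels $0,\dots,L$ has $L^4$ children. Let $H$ be the $\ell^2$ space of its vertices, and let $K\subset H$ consist of the functions vanishing on level $L+1$. Define $U:K\to H$ by

$$
(Ux)(y)=\varepsilon^2\,x(\text{parent of }y),\qquad (Ux)(\text{root})=0 .
$$

This is an isometry, and it moves functions on level $j$ to functions on level $j+1$. Put $Tx=Ux+\varepsilon x$, and let $p$ be the projection of $H$ onto $TK$.

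For $x\in K$ and every vertex $y$,

$$
\|Tx\|\ge(1-\varepsilon)\|x\|,\qquad |(Tx)(y)|\le(\varepsilon+\varepsilon^2)\|x\| .
$$

The number $\sqrt{p_{yy}}=\|pe_y\|$ is the maximum of $|z(y)|$ over unit vectors $z\in TK$. This gives the first inequality.

Now fix $s$. Let $x_0$ be the indicator of the root, and put $x_j=sUx_{j-1}$ for $1\le j\le L$. Then $x_j$ is a unit vector supported on level $j$, and $Ux_{j-1}=sx_j$. The two vectors

$$
z_\pm=T\sum_{j=0}^L(\pm1)^jx_j
$$

lie in the range of $p$ and have the following components.

| Level | $z_+$ | $z_-$ |
|---|---|---|
| $0$ | $\varepsilon x_0$ | $\varepsilon x_0$ |
| $1\le j\le L$ | $(s+\varepsilon I)x_j$ | $(-1)^{j-1}(s-\varepsilon I)x_j$ |
| $L+1$ | $Ux_L$ | $(-1)^LUx_L$ |

The symmetry $s$ preserves each level, and $(s\pm\varepsilon I)^2=(1+\varepsilon^2)I\pm2\varepsilon s$. Summing over levels gives

$$
\langle sz_+,z_+\rangle-\langle sz_-,z_-\rangle=4\varepsilon L,
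\qquad
\|z_+\|^2+\|z_-\|^2=2(1+\varepsilon^2)(L+1).
$$

Since $|\langle sz,z\rangle|\le\|psp\|\,\|z\|^2$ for $z$ in the range of $p$, we conclude that

$$
\|psp\|\ge\frac{4\varepsilon L}{2(1+\varepsilon^2)(L+1)}
=\frac{2\varepsilon}{(1+\varepsilon)(1+\varepsilon^2)}.\qquad\blacksquare
$$
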